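\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cPb}{\mathcal{P}^{\bullet}}
\newcommand{\Pb}{P^{\bullet}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\Gn}{\mathbf{G}^{(n)}}
\newcommand{\Occ}{\mathrm{Occ}}

\title[Graphs with few $P_4$'s: a short proof of the Brownian limit]
{Graphs with few $P_4$'s: A short proof of the Brownian graphon limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lenoir proved that a large uniform labeled graph which is $P_4$-sparse,
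$P_4$-tidy, $P_4$-lite, $P_4$-extendible or $P_4$-reducible converges to the
Brownian cographon. We give a short proof of this theorem, in the full
generality in which he established it. His asymptotic formulas for the number
of graphs and for the expected number of induced prime subgraphs follow along
the way.

The graphs are never encoded by trees. We look at the component and the
co-component of one marked vertex, which yields a recursion for the series
counting induced subgraphs. Its dominant part is the recursion that defines
the samples of the limit.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

A cograph is a graph in which no four vertices induce a path $P_4$. Bassino,
Bouvel, F\'eray, Gerin, Maazoun and Pierrot \cite{BBFGMP} and, independently,
Stufler \cite{Stufler} found the graphon limit of a uniform cograph. It is a
random graphon $\mathbf W^{1/2}$, called the Brownian cographon. Lenoir
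\cite{Lenoir} then showed that the limit is unchanged in five classical families
where a few induced $P_4$'s are allowed. In \cite{Lenoir2} he obtained related
results for classes with prescribed prime graphs.

All these proofs replace the graph by a decorated tree and determine the subtree
spanned by $k$ random leaves. In \cite{Stufler} this is done with a local limit
theorem for conditioned Galton--Watson trees. In \cite{BBFGMP,Lenoir,Lenoir2}
the tree is cut along the spanned subtree and each piece is enumerated. For
graphs with few $P_4$'s this requires an enriched modular decomposition, five
auxiliary series of trees with a blossom, and a decomposition into eleven kinds
of pieces \cite[Sections 2.4, 4.1 and 5.2]{Lenoir}. The purpose of this note is
to replace these steps by one identity and an induction on $k$.

\subsection{Main results}

We write $W_G$ for the graphon of a graph $G$, and $\Gn$ for a uniform graph
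with vertex set $[n]=\{1,\dots,n\}$ in the class under consideration. The
theorem we reprove is \cite[Theorem 1.1]{Lenoir}.

\begin{thm}[Lenoir]\label{thm:five}
In each of the classes of $P_4$-sparse, $P_4$-tidy, $P_4$-lite,
$P_4$-extendible and $P_4$-reducible graphs, $W_{\Gn}$ converges in distribution
to the Brownian cographon $\mathbf W^{1/2}$.
\end{thm}

Lenoir derives it from a statement about general classes
\cite[Theorem 6.7]{Lenoir}. That statement is contained in the following one,
whose terms are defined in Section~\ref{sec:dec}.

\begin{thm}\label{thm:general}
Let $\cG$ be a class built on a pair $(\cP,\cPb)$ that satisfies
condition~$(H)$. Then $W_{\Gn}$ converges in distribution to $\mathbf W^{1/2}$.
More precisely, for each fixed $k$, the law of the graph induced by $k$ uniform
distinct vertices of $\Gn$ is within $O(n^{-1/2})$ of its limit.
\end{thm}

The two other results announced in \cite{Lenoir}, on the size of the class and
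on induced prime subgraphs, are recovered in Corollaries~\ref{cor:count}
and~\ref{cor:prime}.

\subsection{Proof strategy}

For a graph $H$, let $T_H$ be the series of graphs of the class with a marked
induced copy of $H$. Removing the component, or the co-component, of the first
marked vertex leads to an identity of the form
\[
D\cdot T_H=\sum\,(\text{series of }H[I])\,(\text{series of }H[J])
+\text{remainder}.
\]
The sum runs over the ways of writing $H$ as the union or the join of two graphs
$H[I]$ and $H[J]$. The series $D$ does not depend on $H$, and it vanishes at the
dominant singularity. The remainder is linear in the series of smaller graphs,
and this makes it negligible. So the leading coefficient of $T_H$ obeys the same
recursion as the number of ways to assemble $H$ by binary unions and joins. Up
to normalization, that number is the probability of sampling $H$ from
$\mathbf W^{1/2}$. Unions and joins enter the identity with equal weight, so the
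parameter $1/2$ requires no separate argument.

The framework of pairs $(\cP,\cPb)$ and the analysis of unmarked graphs in
Section~\ref{sec:enum} come from \cite{Lenoir}, and we prove again the little
that we need of them. Isolating the component of a given vertex is the classical
recursion behind the exponential formula. Inducting on the number of marks is in
the spirit of ``moment pumping'' \cite[Section VII.10.1]{FS}. The new ingredient
is the identity of Proposition~\ref{prop:identity}.

We quote Gallai's theorem on modules, the structure theorem for $P_4$-tidy
graphs, two textbook theorems of singularity analysis, and the description of
graphon convergence and of $\mathbf W^{1/2}$ through samples. All of these are
used in \cite{Lenoir} too.

\subsection{Outline of the paper}

\begin{itemize}
\item Section~\ref{sec:dec} states the hypotheses of Theorem~\ref{thm:general}
and compares them with those of \cite{Lenoir}.
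\item Section~\ref{sec:classes} checks them for the five classes at once.
\item Section~\ref{sec:enum} counts the graphs of the class.
\item Section~\ref{sec:marked} contains the identity and the induction.
\item Section~\ref{sec:proof} deduces the theorems.
\end{itemize}

\section{Decomposition of graphs: the first step}\label{sec:dec}

\subsection{Labeled graphs}

Graphs are finite, simple and non-empty, and their vertices are positive
integers. A class consists of graphs with vertex sets $[n]$, $n\geq1$. A graph
with other labels is said to belong to the class if its order-preserving
relabeling does. We write $|G|$ for the number of vertices of $G$, and $G[I]$
for the subgraph induced by $I$.

The \emph{co-components} of $G$ are the subgraphs of $G$ induced by the
components of its complement, and $G$ is \emph{co-connected} if it has only one.
Every graph is connected or co-connected, and we call it \emph{indecomposable}
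if it is both. A graph is the disjoint union of its components. It is also the
\emph{join} of its co-components, that is, their union with all edges added
between different ones.

A set $M$ of vertices is a \emph{module} if each vertex outside $M$ is adjacent
to all of $M$ or to none of it. A graph with at least three vertices is
\emph{prime} if it has no module $M$ with $1<|M|<|G|$.

A \emph{graph with a blossom} $F$ has one extra vertex labeled $*$, and $N(F)$
denotes the number of its other vertices. If $X$ is a graph whose labels are
disjoint from those of $F$, then $F\circ X$ is obtained by replacing $*$ with
$X$, every vertex of $X$ receiving the neighbors of $*$. Note that $V(X)$ is a
module of $F\circ X$.

\subsection{The general framework}

Throughout, $\cP$ is a class of graphs and $\cPb$ a class of graphs with a
blossom. All their members have at least two vertices, blossom included. We set
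\[
P(z)=\sum_{G\in\cP}\frac{z^{|G|}}{|G|!},\qquad
\Pb(z)=\sum_{F\in\cPb}\frac{z^{N(F)}}{N(F)!}.
\]

\begin{dfn}\label{def:built}
A class $\cG$ is \emph{built on} $(\cP,\cPb)$ if the following hold.
\begin{enumerate}
\item[(B1)] A graph is in $\cG$ if and only if all its components are, and also
if and only if all its co-components are.
\item[(B2)] The indecomposable graphs of $\cG$ are the one-vertex graph, the
graphs of $\cP$, and the graphs $F\circ X$ with $F\in\cPb$ and $X\in\cG$. No
graph occurs twice in this list.
\end{enumerate}
\end{dfn}

\begin{dfn}
Put $f(x)=x+P(x)+2\ln(1+\Pb(x))-\Pb(x)$. The pair $(\cP,\cPb)$ satisfies
\emph{condition $(H)$} if $P$ and $\Pb$ converge in a disc $|z|<R_0$ and there
is $R\in(0,R_0)$ such that
\[
\Pb(R)<1\qquad\text{and}\qquad f(R)=2\ln2-1.
\]
\end{dfn}

We have $f(0)=0$, and $f$ exceeds $2\ln 2-1$ when $\Pb$ is close enough to $1$.
By the intermediate value theorem, $(H)$ therefore holds if $\Pb(R_0^-)\geq1$ or
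$f(R_0^-)>2\ln2-1$. This is the standing assumption of
\cite[Section 4.2]{Lenoir}. In particular, $(H)$ holds when $P$ and $\Pb$ are
entire.

\subsection{Lenoir's classes}

This subsection is not needed for Theorem~\ref{thm:five}. It shows that
Theorem~\ref{thm:general} covers all the classes of \cite[Theorem 6.7]{Lenoir}.

Let $\cG_{\cP,\cPb}$ be the smallest class that contains the one-vertex graph
and $\cP$, and is closed under unions, joins, and the maps $X\mapsto F\circ X$
for $F\in\cPb$. Lenoir's condition $(C)$ consists of our convention on sizes,
which is his (C1), and of the following requirements.
\begin{enumerate}
\item[(C2)] No graph of $\cP$ equals $F\circ X$ with $F\in\cPb$ and
$X\in\cG_{\cP,\cPb}$.
\item[(C3)] Take $F,F'\in\cPb$. In each of them, contract to a new blossom a
module that avoids $*$ and induces a graph of $\cG_{\cP,\cPb}$. The two results
must differ when the old blossom of each is matched with the new blossom of the
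other.
\item[(C4)] The members of $\cP$ and $\cPb$ are indecomposable.
\item[(C5)] In $F\in\cPb$, no module other than $\{*\}$ and $V(F)$ contains $*$.
\end{enumerate}
The next lemma is a one-step version of \cite[Proposition 2.18]{Lenoir}, and it
uses these conditions in the same way.

\begin{lem}\label{lem:C}
Under condition $(C)$, the class $\cG_{\cP,\cPb}$ is built on $(\cP,\cPb)$.
\end{lem}

\begin{proof}
By (C4), all the graphs listed in (B2) are indecomposable. Every other member of
the class is a union or a join of two smaller members. So the list is complete,
and (B1) follows by induction on the size.

By (C2), a repetition in the list must have the form $G=F\circ X=F'\circ X'$. By
(C5), $V(X)$ and $V(X')$ are maximal proper modules of $G$. Gallai's theorem
\cite{Gallai} states that the maximal proper modules of an indecomposable graph
are pairwise disjoint. If $V(X)$ and $V(X')$ were disjoint, contracting both of
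them in $G$ would contradict (C3). Hence they are equal, and $(F,X)=(F',X')$.
\end{proof}

\section{Graph classes with few $P_4$'s}\label{sec:classes}

\subsection{Basic definitions}

Take $m\geq2$, a clique $K=\{x_1,\dots,x_m\}$ and an independent set
$S=\{y_1,\dots,y_m\}$. Either connect $x_i$ to $y_j$ exactly when $i=j$, or do so
exactly when $i\neq j$. Optionally, replace one vertex by two twins, adjacent or
not, which both stay in the part ($K$ or $S$) of that vertex. The result is
called a \emph{body}. A \emph{quasi-spider} consists of a body and a possibly
empty \emph{head}. The head induces an arbitrary graph, and its vertices are
adjacent to all of $K$ and to none of $S$.

In this section, a $P_4$ means a set of four vertices inducing a path. A graph is
\begin{itemize}
\item \emph{$P_4$-reducible} if no vertex lies in two $P_4$'s;
\item \emph{$P_4$-sparse} if no five vertices contain two $P_4$'s;
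\item \emph{$P_4$-lite} if no set of at most six vertices contains three
$P_4$'s, unless it induces a six-vertex body;\footnote{The definition printed in
\cite{Lenoir} omits this exception, while the decomposition used there allows
it. Our proof applies to both versions.}
\item \emph{$P_4$-extendible} if for each $P_4$, say $A$, at most one vertex
outside $A$ lies in a $P_4$ that meets $A$;
\item \emph{$P_4$-tidy} if for each $P_4$, say $A$, there is at most one vertex
$v\notin A$ such that $A\cup\{v\}$ contains a second $P_4$.
\end{itemize}
The last class contains the four others \cite{GRT}. We use one structure
theorem, due to Giakoumakis, Roussel and Thuillier \cite{GRT} (see
\cite[Theorem 2.2]{Campos} for this formulation).

\begin{thm}[\cite{GRT}]\label{thm:GRT}
An indecomposable $P_4$-tidy graph is a single vertex, a five-cycle, a
five-vertex path, the complement of such a path, or a quasi-spider.
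\end{thm}

\subsection{The five classes}

Say that a partition of a vertex set into two non-empty parts is
\emph{separated} if no $P_4$ meets both parts. This is the notion behind the
$p$-components of Jamison and Olariu \cite{JO}. Since $P_4$ is indecomposable,
the two sides of a union or of a join are separated.

\begin{lem}\label{lem:spider}
A quasi-spider is indecomposable, no $P_4$ meets both its head and its body, and
its head is determined by the graph.
\end{lem}

\begin{proof}
The sets $\{x_i,y_i,x_j,y_j\}$, $i\neq j$, are $P_4$'s. Hence any two vertices
of the body $B$, except the twins, lie in a common $P_4$ of $B$. So $B$ has no
separated partition, and in particular it is indecomposable. Each vertex of the
head $M$ has a neighbor and a non-neighbor in $B$, so the whole graph is
indecomposable.

The head and the pair of twins are modules, and $P_4$ is prime. Thus a $P_4$
meeting both $M$ and $B$ has exactly one vertex $v$ in $M$, and contains at most
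one twin. Delete an unused twin, if there is one. Then $K\cup S\cup\{v\}$ splits
into a clique and an independent set, and $v$ may be put in either. But the
middle vertices of a $P_4$ must lie in the clique, and its ends in the
independent set. This is a contradiction.

Let $B'$ and $M'$ be another body and head for the same graph. By the two
previous paragraphs, $B\subseteq B'$ or $B\subseteq M'$. In the second case, a
vertex of $B'$ lies in $M$. It is then adjacent to $K$ and not to $S$, although
both sets lie in the module $M'$. So $B\subseteq B'$, and $B=B'$ by symmetry.
\end{proof}

\begin{prop}\label{prop:five}
Each of the five classes is built on a pair for which $P$ and $\Pb$ are entire.
\end{prop}

\begin{proof}
Let $\cG$ be one of the classes. It is closed under induced subgraphs. By
inspection of the definitions, a graph outside $\cG$ contains some $P_4$'s, all
meeting one of them, whose union already induces a graph outside $\cG$.
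Therefore
\begin{equation}\label{eq:local}
\text{if $(I,J)$ is a separated partition of $V(G)$, then }\
G\in\cG\iff G[I],G[J]\in\cG .
\end{equation}
This gives (B1).

Let $\cPb$ consist of the quasi-spiders with head $\{*\}$ whose body is in
$\cG$. By \eqref{eq:local} and Lemma~\ref{lem:spider}, the graphs $F\circ X$
with $F\in\cPb$ and $X\in\cG$ are exactly the quasi-spiders of $\cG$ with a
non-empty head. They are indecomposable, and each arises once. Let $\cP$ consist
of the remaining indecomposable graphs of $\cG$ with at least two vertices. Then
(B2) holds.

By Theorem~\ref{thm:GRT}, every member of $\cP$ with more than five vertices is
a body. For each $m$ there are at most ten isomorphism types of bodies. Each has
$2m$ or $2m+1$ vertices and at least $(m-1)!$ automorphisms preserving $K$. So
it contributes at most $z^{2m}/(m-1)!$ or $z^{2m+1}/(m-1)!$ to $P$ and to $\Pb$.
Both series are therefore entire.
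\end{proof}

\section{Enumerative results}\label{sec:enum}

From now on, $\cG$ is built on a pair $(\cP,\cPb)$ satisfying $(H)$.

\subsection{Exact enumeration}

Let $T$, $C$, $\Cb$ and $L$ be the exponential generating series of the graphs
of $\cG$ that are, respectively, arbitrary, connected, co-connected and
indecomposable. Put $U=1+T$. Conditions (B1) and (B2) give
\[
U=e^{C}=e^{\Cb},\qquad L=z+P+\Pb T .
\]
Since every graph is connected or co-connected, we also have $C+\Cb=T+L$. Hence
$C=\Cb$, and
\begin{equation}\label{eq:C}
C=\Phi(z,C),\qquad\text{where}\quad
\Phi(z,w)=z+P(z)+\Pb(z)(e^w-1)+e^w-1-w .
\end{equation}

\subsection{Asymptotic enumeration}

A \emph{$\Delta$-domain} is a set
$\{z:|z|<R',\ z\neq R,\ |\arg(z-R)|>\theta\}$ with $R'>R$ and $0<\theta<\pi/2$.
We write
\[
s=\sqrt{1-z/R},
\]
and expansions in $s$ are understood as $z\to R$ in such a domain. We use two
theorems from \cite{FS}.

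\emph{Implicit functions} \cite[Theorem VII.3]{FS}. Let $\Phi(z,w)$ have
non-negative coefficients and be analytic for $|z|<R_0$, $w\in\mathbb C$, with
$\Phi(0,0)=\Phi_w(0,0)=0$ and $\Phi_{ww}\not\equiv0$. Suppose that
$\Phi(R,w_0)=w_0$ and $\Phi_w(R,w_0)=1$, where $0<R<R_0$ and $w_0>0$. Suppose
also that the series $C$ with $C(0)=0$ and $C=\Phi(z,C)$ is aperiodic. Then $C$
is analytic in a $\Delta$-domain, where
\[
C=w_0-\kappa s+O(s^2),\qquad \kappa^2=2R\,\Phi_z(R,w_0)/\Phi_{ww}(R,w_0),
\quad\kappa>0.
\]

\emph{Transfer} \cite[Theorems VI.1 and VI.3]{FS}. If $g$ is analytic in a
$\Delta$-domain and $g=c\,s^{-j}+O(s^{1-j})$, with $j=-1$ or $j\geq1$, then
\begin{equation}\label{eq:transfer}
[z^n]g=R^{-n}\,n^{j/2-1}\Bigl(\frac{c}{\Gamma(j/2)}+O(n^{-1/2})\Bigr).
\end{equation}

Define
\[
D=2-(1+\Pb)U,\qquad u=\frac{2}{1+\Pb(R)},\qquad
\kappa=\sqrt{R\bigl(1+P'(R)+(u-1)(\Pb)'(R)\bigr)} .
\]

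\begin{lem}\label{lem:sing}
There is a $\Delta$-domain $\Delta\subseteq\{|z|<R_0\}$ in which $U$, $1/U$ and
$1/D$ are analytic, and
\[
U=u-u\kappa s+O(s^2),\qquad D=2\kappa s+O(s^2).
\]
\end{lem}

\begin{proof}
Take $w_0=\ln u$, which is positive by $(H)$. For the function $\Phi$ of
\eqref{eq:C} we have $\Phi_{ww}(R,w_0)=2$ and $\Phi_w(R,w_0)=1$, and the
equation $\Phi(R,w_0)=w_0$ is a rewriting of $f(R)=2\ln2-1$. The series $C$ is
aperiodic because $\cG$ contains every complete graph. So
$C=w_0-\kappa s+O(s^2)$ in a $\Delta$-domain. This gives the claims on
$U^{\pm1}=e^{\pm C}$ and the expansion of $D$.

The series $(1+\Pb)U$ has non-negative coefficients, the first two of them are
positive, and its sum at $R$ is $2$. Hence $D(z)\neq0$ for $|z|\leq R$,
$z\neq R$. By its expansion, $D$ has no zero in the $\Delta$-domain near $R$
either. By compactness, it has no zero at all once $R'$ is close enough to $R$.
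\end{proof}

Applying \eqref{eq:transfer} to $U-u$ gives \cite[Theorem 1.2]{Lenoir}.

\begin{cor}\label{cor:count}
The number of graphs of size $n$ in $\cG$ is asymptotic to
$\dfrac{u\kappa}{2\sqrt\pi}\,\dfrac{n!}{R^n\,n^{3/2}}$.
\end{cor}

\section{Enumeration of graphs with a marked induced subgraph}\label{sec:marked}

\subsection{The identity}

An \emph{embedding} of $H$ in $G$ is an injection $V(H)\to V(G)$ that preserves
adjacency and non-adjacency. Let $\Occ_H(G)$ be the number of embeddings, and set
\[
T_H=\sum_{G\in\cG}\Occ_H(G)\,\frac{z^{|G|}}{|G|!}.
\]
Define $C_H$, $\Cb_H$ and $L_H$ by restricting this sum to connected,
co-connected and indecomposable graphs, respectively. By convention,
$T_{H[\emptyset]}=T$.

\begin{dfn}
Let $(I,J)$ be a partition of $V(H)$ into two non-empty sets, with the smallest
vertex in $I$. It is a \emph{$\ominus$-cut} if $H$ has no edge between $I$ and
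$J$, and a \emph{$\oplus$-cut} if $H$ has all of them. We set
\[
\Sigma^\ominus_H=\sum_{\ominus\text{-cuts }(I,J)}C_{H[I]}\,T_{H[J]},\qquad
\Sigma^\oplus_H=\sum_{\oplus\text{-cuts }(I,J)}\Cb_{H[I]}\,T_{H[J]} .
\]
\end{dfn}

\begin{nota}
Let $A_H$ be the part of $T_H$ coming from the one-vertex graph and from $\cP$.
For $I\subseteq V(H)$, let $B_{H,I}$ be the series $\Pb$ with each $F$ weighted
by the number of embeddings $\psi$ of $H-I$ in $F-*$ such that, for all $i\in I$
and $j\notin I$,
\[
i\text{ is adjacent to }j\text{ in }H\iff *\text{ is adjacent to }\psi(j)
\text{ in }F.
\]
For $I=V(H)$ the only such $\psi$ is the empty map, so $B_{H,V(H)}=\Pb$. The
weights in $A_H$ and $B_{H,I}$ are bounded by a polynomial in the size, so these
series converge for $|z|<R_0$. Finally, set
\[
Q_H=A_H+\sum_{I\subsetneq V(H)}B_{H,I}\,T_{H[I]} .
\]
\end{nota}

\begin{prop}\label{prop:identity}
For every graph $H$,
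\begin{gather}
T_H=U\,C_H+\Sigma^\ominus_H=U\,\Cb_H+\Sigma^\oplus_H,\label{eq:comp}\\
D\,T_H=\Sigma^\ominus_H+\Sigma^\oplus_H+U\,Q_H.\label{eq:main}
\end{gather}
\end{prop}

\begin{proof}
Consider an embedding of $H$ in $G\in\cG$. Let $G_1$ be the component of $G$
that receives the smallest vertex of $H$. Let $I$ be the set of vertices of $H$
sent into $G_1$, and $J$ the set of the others. If $J$ is empty, then $G_1$
carries an embedding of $H$, and the rest of $G$ is empty or any graph of $\cG$.
This gives $U\,C_H$. Otherwise $(I,J)$ is a $\ominus$-cut, $G_1$ carries an
embedding of $H[I]$, and the rest of $G$ carries one of $H[J]$. This gives
$\Sigma^\ominus_H$. Both decompositions are bijective by (B1). The same argument
with co-components completes the proof of \eqref{eq:comp}.

Next, an embedding of $H$ in $F\circ X$ amounts to the set $I$ of vertices sent
into $X$, an embedding of $H[I]$ in $X$, and a map $\psi$ as above. So (B2)
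gives $L_H=\Pb T_H+Q_H$, where the first term corresponds to $I=V(H)$. As every
graph is connected or co-connected,
\[
C_H+\Cb_H=T_H+L_H=(1+\Pb)\,T_H+Q_H .
\]
Multiply by $U$. By \eqref{eq:comp}, the left side becomes
$2T_H-\Sigma^\ominus_H-\Sigma^\oplus_H$, and we obtain \eqref{eq:main}.
\end{proof}

\subsection{The induction}

A \emph{signed binary tree} is a rooted non-plane tree with labeled leaves in
which each internal node has two children and a sign $\oplus$ or $\ominus$. Its
graph has the leaves as vertices, two of them being adjacent when their last
common ancestor has sign $\oplus$. Let $b(H)$ be the number of signed binary
trees whose graph is $H$. Then $b(H)=1$ if $|H|=1$. Otherwise, removing the root
shows that
\begin{equation}\label{eq:b}
b(H)=\sum_{(I,J)}b(H[I])\,b(H[J]),
\end{equation}
where the sum runs over the cuts of both signs.

\begin{thm}\label{thm:induction}
For every graph $H$ with $k$ vertices, the series $T_H$, $C_H$ and $\Cb_H$ are
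analytic in $\Delta$. Each of $T_H/u$, $C_H$ and $\Cb_H$ has the expansion
\[
2\kappa\,4^{-k}\,b(H)\,s^{1-2k}+O(s^{2-2k}).
\]
\end{thm}

\begin{proof}
We use induction on $k$. The series $\Sigma^\ominus_H$, $\Sigma^\oplus_H$ and
$Q_H$ involve only smaller graphs. So analyticity follows from \eqref{eq:main},
\eqref{eq:comp} and Lemma~\ref{lem:sing}.

If $k=1$, there is no cut, and $Q_H=z(1+P'+(\Pb)'\,T)=\kappa^2+O(s)$. Hence
\[
T_H=UQ_H/D=\tfrac12u\kappa\,s^{-1}+O(1),
\]
as claimed.

Let $k\geq2$. By induction, a cut $(I,J)$ of either sign contributes
\[
4\kappa^2u\,4^{-k}\,b(H[I])\,b(H[J])\,s^{2-2k}+O(s^{3-2k})
\]
to the right side of \eqref{eq:main}. The series $T_{H[I]}$ appearing in $Q_H$
have $|I|\leq k-1$, so $Q_H=O(s^{3-2k})$. Summing over the cuts with
\eqref{eq:b}, we get
\[
D\,T_H=4\kappa^2u\,4^{-k}\,b(H)\,s^{2-2k}+O(s^{3-2k}).
\]
Dividing by $D=2\kappa s(1+O(s))$ gives the expansion of $T_H$.

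In both cases $\Sigma^\ominus_H$ and $\Sigma^\oplus_H$ are $O(s^{2-2k})$, and
$U=u+O(s)$. So \eqref{eq:comp} gives the expansions of $C_H$ and $\Cb_H$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Background on graphons}

A graphon is a symmetric measurable function $W:[0,1]^2\to[0,1]$, considered up
to cut distance zero \cite{Lovasz}. The graphon $W_G$ is the adjacency matrix of
$G$, viewed as a step function. To form $\mathrm{Sample}_k(W)$, draw independent
uniform points $\xi_1,\dots,\xi_k$ in $[0,1]$, then connect each pair $i,j$
independently with probability $W(\xi_i,\xi_j)$. We need two facts.
\begin{enumerate}
\item[(G1)] Let $\mathbf W$ be a random graphon. Then $W_{\Gn}$ converges in
distribution to $\mathbf W$ if and only if, for every $k$, the graph induced by
$k$ uniform distinct vertices of $\Gn$ converges in distribution to
$\mathrm{Sample}_k(\mathbf W)$ \cite[Theorem 3.1 and Corollary 3.2]{DJ}.
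\item[(G2)] Up to isomorphism, $\mathrm{Sample}_k(\mathbf W^{1/2})$ is
distributed as the graph of a uniform signed binary tree with leaf set $[k]$
\cite[Section 4]{BBFGMP}.
\end{enumerate}

\subsection{Conclusion of the proofs of Theorems~\ref{thm:five} and~\ref{thm:general}}

Fix $k$, and let $H$ and $H'$ range over the graphs with vertex set $[k]$. By
Theorem~\ref{thm:induction} and \eqref{eq:transfer},
\[
[z^n]T_H=c_k\,R^{-n}\,n^{k-3/2}\bigl(b(H)+O(n^{-1/2})\bigr),
\]
where $c_k>0$ does not depend on $H$. Every injection of $[k]$ into a graph is
an embedding of exactly one $H'$. Hence the probability that a uniform $k$-tuple
of distinct vertices of $\Gn$ induces $H$ is
\[
\frac{[z^n]T_H}{\sum_{H'}[z^n]T_{H'}}=\frac{b(H)}{\sum_{H'}b(H')}+O(n^{-1/2}).
\]
The limit is the probability that a uniform signed binary tree on $[k]$ has
graph $H$. By (G1) and (G2), Theorem~\ref{thm:general} follows. By
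Proposition~\ref{prop:five}, Theorem~\ref{thm:five} is a special case of it.
\qed

\subsection{Induced prime subgraphs}

The same identity gives \cite[Theorem 1.3]{Lenoir}. Put
$B_H=\sum_{i\in V(H)}B_{H,\{i\}}$. This series is non-zero exactly when some
$F\in\cPb$ contains an induced copy of $H$ through its blossom, which is
Lenoir's condition $(A)$.

\begin{cor}\label{cor:prime}
Let $H$ be a prime graph. Then
\[
\mathbb E\bigl[\Occ_H(\Gn)\bigr]\sim
\begin{cases}
\dfrac{\sqrt\pi\,u\,B_H(R)}{2\kappa}\;n^{3/2}&\text{if }B_H\neq0,\\[3mm]
\dfrac{A_H(R)+(u-1)B_{H,\emptyset}(R)}{\kappa^2}\;n&\text{otherwise.}
\end{cases}
\]
If the constant in the second case is zero, then so is the expectation.
\end{cor}

\begin{proof}
A prime graph has no cut, and $B_{H,I}=0$ unless $I$ is a module of $H$. So
\eqref{eq:main} reduces to
\[
T_H=\frac UD\,\bigl(A_H+B_{H,\emptyset}\,T+B_H\,zT'\bigr).
\]
Here $U/D=\frac{u}{2\kappa}s^{-1}+O(1)$ and $T=u-1+O(s)$. Moreover
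$zT'=\frac12u\kappa s^{-1}+O(1)$, by the case $k=1$ of
Theorem~\ref{thm:induction}. The expectation equals $[z^n]T_H/[z^n]T$. We
conclude with Corollary~\ref{cor:count} and \eqref{eq:transfer}, taking $j=2$ in
the first case and $j=1$ in the second. If the second constant is zero, then
$A_H=B_{H,\emptyset}=0$, and so $T_H=0$.
\end{proof}

\end{document}
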